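\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\bf F}}
\renewcommand{\P}{{\bf P}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\tL}{\widetilde\Lambda}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Bloch's conjecture for finite groups of automorphisms]{Bloch's conjecture for finite groups of automorphisms of hyper-K\"ahler varieties of $K3^{[n]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Bloch's conjecture for every finite group of automorphisms, symplectic or not, of a projective hyper-K\"ahler fourfold of $K3^{[2]}$-type, and for $K3^{[n]}$-type outside two explicit cases. We also determine the fixed locus of an automorphism of order 23 in dimension four.
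\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper studies how a finite group of automorphisms of a projective hyper-K\"ahler manifold of $K3^{[n]}$-type acts on zero-cycles. Bloch's conjecture predicts that the action is governed by the action on holomorphic forms.

For K3 surfaces, the non-symplectic case follows from Bloch--Kas--Lieberman \cite{BKL}, and the symplectic case is due to Voisin \cite{Vo12} and Huybrechts \cite{Hu12}; see \cite{CL} for automorphisms of infinite order. In dimension four, Fu classified the polarized symplectic automorphisms of Fano varieties of cubic fourfolds \cite{Fu1} and proved that they act trivially on zero-cycles \cite{Fu2}. Symplectic and anti-symplectic automorphisms of moduli spaces of (twisted) sheaves are treated in \cite{LYZ}, \cite{CLZZ}. For automorphisms which multiply the symplectic form by a root of unity of order at least three, the results known to us concern particular families, such as the Enriques varieties of \cite{La1}.

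Let $X$ be a projective hyper-K\"ahler manifold of $K3^{[n]}$-type, $n\geq2$, with symplectic form $\sigma$, and let $G\subset\Aut(X)$ be a finite group. Let $\chi$ be the character of $G$ on $\C\sigma$, and $m$ its order. Let $T_G\subset H^2(X,\Q)$ be the isotypic component whose complexification contains $\sigma$. We shall see that each pair $(X,G)$ occurs in the following table.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Case & $\ker\chi$ & $\dim T_G$ & $m$ and $n$ & source of the relations\\
\hline
0 & trivial & any & $m\leq n$ & none are predicted\\
\hline
I & any & $\leq18$ & any & double planes\\
\hline
II & trivial & 20 & $m>n$ & double planes\\
\hline
III & trivial & 22 & $m\in\{3,6\}$, $m>n$ & cyclic cubic fourfolds\\
\hline
IV & trivial & 22 & $m\in\{23,46\}$, $n=2$ & a point of type $\frac1{23}(4,5,6,7)$\\
\hline
V-(1) & trivial & 22 & $m=4$, $n=3$ & left open\\
\hline
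V-(2) & trivial & 22 & $m\in\{23,46\}$, $3\leq n<m$ & left open\\
\hline
\end{tabular}
\end{center}

\begin{thm}\label{thm:main}
Suppose that $(X,G)$ is not in Case V. Then an element of $\Q[G]$ annihilates the zero-cycles of degree zero in $\CH_0(X)_\Q$ if and only if it annihilates $H^0(X,\Omega_X^k)$ for all $k>0$.

The hypothesis always holds if $n=2$, if $n\geq46$, or if $n\geq4$ and $23\nmid m$.
\end{thm}

\begin{cor}\label{cor:quotient}
Outside Case V, if a smooth projective model $W$ of $X/G$ has no non-zero holomorphic form of positive degree, then $\CH_0(W)=\Z$.
\end{cor}

The fourfolds with an automorphism of order 23 were found in \cite{BCMS} by lattice theory, and we know of no geometric construction of them. We reach their zero-cycles through the fixed locus.

\begin{thm}\label{thm:23}
A non-symplectic automorphism of order $23$ of a fourfold of $K3^{[2]}$-type has exactly two fixed points. The quotient has singularities of types $\frac1{23}(4,5,6,7)$ and $\frac1{23}(3,8,12,22)$, and is rationally connected.
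\end{thm}

Some comments on these statements are in order.
\begin{itemize}
\item The new part of Theorem \ref{thm:main} is the case $m\geq3$. The argument also covers symplectic automorphisms, for which we claim no novelty.
\item We fall short of a complete solution: Case V remains open (Remark \ref{rmk:open}), and we say nothing about other deformation types.
\item Cases I and II use the algebraicity of the Kuga--Satake correspondence for K3 surfaces, proved in the recent preprint \cite{OAI}. Cases III and IV and Theorem \ref{thm:23} are independent of it.
\item Lemma \ref{lemma:K3} combines \cite{OAI} with Voisin's method of spreading cycles \cite{Vo13}. Transporting finite-dimensionality along isogenies, as we do there, is also done in \cite{Gu}. The use of Smith theory on hyper-K\"ahler fourfolds comes from \cite{BNS}, and Lemma \ref{lemma:RC} is essentially due to Koll\'ar and Larsen \cite{KL}.
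\end{itemize}

In \S\ref{sect:motives} we collect the facts on motives that we need. In \S\ref{sect:criterion} we reduce the conjecture to a condition on one piece of the symmetric square of the transcendental cohomology. The cases of the table are treated in \S\ref{sect:classification}, and Theorem \ref{thm:23} is proved in \S\ref{sect:fixed}.

The base field is $\C$. Except in Corollary \ref{cor:quotient}, Chow groups have rational coefficients. Motives are contravariant.

\section{Motives of varieties of $K3^{[n]}$-type}\label{sect:motives}

Surfaces, abelian varieties, smooth hypersurfaces and varieties of $K3^{[n]}$-type \cite{CM} satisfy the standard conjectures. Their homological motives therefore generate a semisimple abelian tensor category $\mathcal M$, on which Betti realization is exact and faithful. We denote an object of $\mathcal M$ by its realization. An example is the transcendental part $T=T(X)\subset H^2(X,\Q)$.

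Call an object of $\mathcal M$ \emph{$1$-effective} if, as a homological motive, it is a direct summand of $\h(Z)(-1)$ for some smooth projective $Z$, possibly disconnected. This property is preserved by direct sums and by tensor products with effective objects. By semisimplicity it passes to subobjects and quotients in $\mathcal M$.

We use finite-dimensionality of Chow motives in the sense of Kimura \cite{Ki}. It holds for abelian varieties, and is preserved by sums, summands, tensor products and twists. A homologically trivial endomorphism of a finite-dimensional motive is nilpotent.

\begin{lemma}\label{lemma:zero}
Let $X$ be of $K3^{[n]}$-type and let $p$ be an idempotent endomorphism of the Chow motive $\h(X)$. If the transpose ${}^tp$ annihilates $\CH_0(X)$, then $pH^*(X)$ is $1$-effective. The converse holds if $\h(X)$ is finite-dimensional.
\end{lemma}
\begin{proof}
If ${}^tp$ annihilates $\CH_0(X)$, it is supported on $D\times X$ for a divisor $D$ by \cite{BS}. Thus $p$ factors through $\h(\widetilde D)(-1)$ for a resolution $\widetilde D$ of $D$.

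Conversely, choose $a:\h(X)\to\h(Z)(-1)$ and $b:\h(Z)(-1)\to\h(X)$ with $ba$ homologous to $p$. Then $p-pbap$ is nilpotent, so $p$ is a sum of composites each involving $b$. But ${}^tb$ maps $\CH_0(X)$ to $\CH_{-1}(Z)=0$.
\end{proof}

By \cite[\S9]{Ma}, the lattice $H^2(X,\Z)$ is naturally the orthogonal complement of a primitive vector $v$ of square $2n-2$ in the Mukai lattice $\tL=U^4\oplus E_8(-1)^2$. The Hodge structure extends to $\tL$, with $v$ of type $(1,1)$, and the pair $(\tL,v)$ determines the birational class of $X$. The isometry induced by an automorphism extends to $\tL$ and sends $v$ to $\pm v$. The sign is unique if $n\geq3$; if $n=2$ we choose the sign $+$. Thus $G$ acts on $\tL$.

Say that $X$ is \emph{modular over $Y$} if it is birational to a smooth projective moduli space of one of two kinds: stable twisted sheaves on a K3 surface $Y$, or stable objects in the Kuznetsov component of a smooth cubic fourfold $Y$.

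\begin{thm}[Known results]\label{thm:known}
\leavevmode
\begin{itemize}
\item[$(i)$] If $T^\perp\subset\tL_\Q$ is isotropic, then $X$ is modular over a K3 surface \cite[Proposition 4.1]{Hu17}, \cite{CKKM}.
\item[$(ii)$] If $\tL$ is Hodge isometric to the Mukai lattice of the Kuznetsov component of a smooth cubic fourfold $Y$, then $X$ is modular over $Y$ \cite[Theorem 29.2]{BLMNPS}, \cite[\S9]{Ma}.
\item[$(iii)$] If $X$ is modular over $Y$, then $\h(X)$ is a summand of a sum of Tate twists of powers of $\h(Y)$. Moreover, the ring $H^*(X,\Q)$ is generated by images of $H^*(Y,\Q)$ under algebraic correspondences \cite{Bu}, \cite{FFZ}.
\end{itemize}
\end{thm}

Both assertions in $(iii)$ come from Markman's formula for the diagonal as a Chern class of the relative Ext complex. They pass to birational models by \cite{Ri}. Note that $(iii)$ identifies $T$, in $\mathcal M$, with a twist of the transcendental cohomology of $Y$, since both are irreducible Hodge structures.

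\begin{thm}[\cite{OAI}]\label{thm:KS}
Let $S$ be a projective K3 surface and $A$ the Kuga--Satake variety of $T(S)$. The Kuga--Satake embedding $\kappa:T(S)\to H^1(A)\otimes H^1(A)$ is induced by an algebraic cycle.
\end{thm}

\begin{lemma}\label{lemma:K3}
Let $S$ be a projective K3 surface.
\begin{itemize}
\item[$(i)$] The object $\bigwedge^2T(S)$ is $1$-effective.
\item[$(ii)$] If $T(S)$ embeds isometrically in $L_\Q$, where $L=U^2\oplus E_8(-1)^2\oplus\langle-2\rangle$, then $\h(S)$ is finite-dimensional.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ The space $H^1(A)$ is the even Clifford algebra of $(T(S),q)$. Identify $H^1(A)^{\otimes2}$ with $\End(H^1(A))(-1)$ by the polarization. Then $\kappa(x)$ is the map $c\mapsto xcx_0$, for a fixed non-isotropic vector $x_0$. The commutator $[\kappa(x),\kappa(y)]$ is left multiplication by $q(x_0)(xy-yx)$. It therefore defines an injective morphism $\bigwedge^2T(S)\to H^1(A)^{\otimes2}(-1)$ in $\mathcal M$.

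$(ii)$ Let $S_\eta$ be the generic double plane branched along a sextic, with polarization $h$. Put $o=h^2/2$, and let $\mathfrak t$ be the motive defined by
$$\pi=\Delta-o\times S_\eta-S_\eta\times o-\tfrac12\,h\times h.$$
The geometric generic fibre is isomorphic to a very general complex fibre. Over it, Theorem \ref{thm:KS} and semisimplicity give a correspondence $f$ which is homologous to $\pi$ and factors through the motive of an abelian variety.

The average $\bar f$ of the finitely many Galois conjugates of $f$ is defined over $\eta$ and is still homologous to $\pi$. By the Franchetta property for squares of K3 surfaces of genus two \cite[Theorem 1.5]{FLV}, a homologically trivial cycle on $S_\eta\times S_\eta$ is zero. So $\pi=\bar f$, and $\mathfrak t_{\bar\eta}$ is a summand of a sum of motives of abelian varieties. Its cohomology is even and of dimension 21, whence $\bigwedge^{22}\mathfrak t=0$. This identity of cycles specializes to every smooth double plane.

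Now embed $T(S)$ in $L_\Q$. The group $SO(L_\Q)$ is dense in $SO(L_{\bf R})$, and the periods of smooth double planes form a non-empty open subset of the period domain of $L$. Hence there is a smooth double plane $S'$ with $T(S')$ Hodge isometric to $T(S)$. By Witt's theorem $H^2(S,\Q)$ and $H^2(S',\Q)$ are Hodge isometric, and then $\h(S)\simeq\h(S')$ by \cite{Hu19}.
\end{proof}

\section{The coniveau condition}\label{sect:criterion}

The ``only if'' part of Theorem \ref{thm:main} is the generalized theorem of Mumford \cite{BS}. The annihilators in the statement are two-sided ideals of $\Q[G]$. So it remains to prove the following assertion.
\begin{itemize}
\item[$(*)$] Let $e$ be a primitive central idempotent of $\Q[G]$ which annihilates $\sigma,\dots,\sigma^n$. Then $e$ annihilates the zero-cycles of degree zero.
\end{itemize}

As $T$ is an irreducible Hodge structure, $G$ acts on it through $\chi$. This makes $T$ a vector space over $E=\Q(\mu_m)$. Put
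$$K=\ker\left(\Sym^2_\Q T\to\Sym^2_ET\right).$$
If $T_\C=\bigoplus_\tau T_\tau$ is the decomposition indexed by the embeddings of $E$, then $K_\C$ is the sum of the products $T_\tau T_{\tau'}$ with $\tau\neq\tau'$. Hence, for $g\in G$ with $\chi(g)$ of order $m$,
\begin{equation}\label{eqn:K}
K=(g\otimes1-1\otimes g)\left(\textstyle\bigwedge^2T\right)\subset T\otimes T.
\end{equation}
In particular $K$ is an object of $\mathcal M$.

\begin{prop}\label{prop:criterion}
Suppose that $X$ is modular over $Y$, that $\h(Y)$ is finite-dimensional, and that $K$ is $1$-effective. Then $(*)$ holds.
\end{prop}
\begin{proof}
Choose a $G$-invariant zero-cycle $o$ of degree one. Put $p=e-o\times X$ if $e$ belongs to the trivial representation, and $p=e$ otherwise. Rational representations are self-dual, so ${}^te=e$. By Theorem \ref{thm:known}$(iii)$ and Lemma \ref{lemma:zero}, it suffices to prove that $eH^{2a}(X)$ is $1$-effective for every $a>0$; there is no odd cohomology.

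For $a>n$, hard Lefschetz shows that all of $H^{2a}(X)$ is $1$-effective. Let $1\leq a\leq n$, and let $C$ be the largest $1$-effective subobject of $H^{2a}(X)$. It is stable under $G$.

By Theorem \ref{thm:known}$(iii)$, the ring $H^*(X)$ is generated by algebraic classes and by the images of morphisms $T(1-j)\to H^{2j}(X)$ with $j\geq1$. For $j=1$ such an image lies in $T$. A product involving an algebraic class of positive degree, or a generator with $j>1$, lies in a quotient of some $T^{\otimes i}(-b)$ with $b\geq1$, hence in $C$. Cup product therefore gives a $G$-equivariant surjection
$$\Sym^a_\Q T\longrightarrow H^{2a}(X)/C.$$
It kills the $1$-effective subobject $K\cdot\Sym^{a-2}_\Q T$, and so factors through $\Sym^a_ET$. On the latter, $G$ acts by the conjugates of $\chi^a$. Since $e$ is rational and annihilates $\sigma^a$, it acts as zero. Thus $eH^{2a}(X)\subset C$.
\end{proof}

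\begin{cor}\label{cor:lattice}
If $T^\perp\subset\tL_\Q$ contains the quadratic space $U_\Q\oplus\langle2\rangle$, then $(*)$ holds.
\end{cor}
\begin{proof}
By Theorem \ref{thm:known}$(i)$, $X$ is modular over a K3 surface $S$, and $T(S)$ is isometric to $T$. By Witt cancellation, the orthogonal complement of $U_\Q\oplus\langle2\rangle$ in $\tL_\Q$ is $L_\Q$. So $\h(S)$ is finite-dimensional by Lemma \ref{lemma:K3}$(ii)$. Finally $K$ is $1$-effective by \eqref{eqn:K} and Lemma \ref{lemma:K3}$(i)$.
\end{proof}

When the Picard number is one, we use rational curves on the quotient. Suppose that an automorphism has eigenvalues $\exp(2\pi\sqrt{-1}\,r_i)$ at a fixed point, with $0\leq r_i<1$. Its \emph{age} there is $\sum r_i$.

\begin{lemma}\label{lemma:RC}
Suppose that $X$ has Picard number one and that some $g\neq1$ in $G$ has age less than $1$ at a fixed point. Then $X/G$ is rationally connected. In particular $\CH_0(X)^G=\Q$.
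\end{lemma}
\begin{proof}
A finite quotient of a smooth projective variety with trivial canonical class is uniruled if a non-trivial element has age less than one somewhere \cite[Theorem 2]{KL}. So the base $B$ of the maximal rationally connected fibration of a resolution of $X/G$ has dimension $k<2n$. We take $B$ smooth and projective.

Suppose $k>0$. Then $K_B$ is pseudo-effective by \cite{GHS}, \cite{BDPP}. Saturating its pull-back gives a pseudo-effective line bundle inside $\Omega_X^k$. It is ample or trivial, and it cannot be ample because $\Omega^k_X$ is semistable of slope zero. We obtain a non-zero holomorphic $k$-form which is decomposable at a general point. This is impossible, because such a form is a multiple of a power of $\sigma$, and so has no kernel.
\end{proof}

\section{Classification}\label{sect:classification}

If an isometry of prime order $p$ acts on $\tL$, the discriminant group of its invariant lattice is killed by $p$. We use two consequences of this standard fact.

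\begin{lemma}\label{lemma:lattice}
Let $N$ be the invariant lattice of an isometry of $\tL$ of prime order $p$.
\begin{itemize}
\item[$(i)$] If $N$ has signature $(2,2)$, then $N_\Q$ contains $U_\Q\oplus\langle2\rangle$.
\item[$(ii)$] If $N$ has signature $(2,0)$ and $p=3$, then $N\simeq A_2$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ The determinant $D$ of $N$ is a power of $p$. Compare $N$ with $U\oplus\langle2\rangle\oplus\langle-2D\rangle$. They have the same signature and the same determinant modulo squares. At an odd prime $\ell\neq p$ both are unimodular, so they are isometric over $\Q_\ell$.

If $p\neq2$, then $N\otimes\Z_2$ is even and unimodular, hence equal to $U\oplus U$ or $U\oplus A_2$. Both $U$ and $A_2$ represent $2$, so the two spaces are isometric over $\Q_2$. The product formula for Hasse invariants now gives an isometry over $\Q_p$, and we conclude by Hasse--Minkowski.

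$(ii)$ The determinant divides 9. An even binary lattice has determinant $0$ or $3$ modulo 4. So the determinant is 3.
\end{proof}

Suppose first that $\ker\chi$ is non-trivial. The coinvariant lattice of a non-trivial symplectic automorphism of finite order has rank at least 8 \cite{Mo}. So $\dim T_G\leq15$, and we are in Case I.

Suppose next that $\ker\chi$ is trivial and $m>n$. Then $G$ is cyclic of order $m\geq3$. The dimension of $T_G$ is divisible by the even number $\varphi(m)$. It is at most 22, because there is an invariant ample class $h$. If it equals 22, then $m\in\{3,4,6,23,46\}$.

The table is thus complete once we exclude $(m,n,\dim T_G)=(4,2,22)$. In that situation a generator $g$ fixes the positive definite binary lattice $N=\tL\cap(\Q v+\Q h)$, and $g^2=-1$ on $M=N^\perp$. So $g$ acts trivially on $M^\vee/M\simeq N^\vee/N$. For $x\in M^\vee$ we get $2x\in M$ and $(1-g)x\in M$. The last vector has square $2q(x)$, so $q(x)\in\Z$. As $\det N$ divides 4, we have $N\simeq\langle2\rangle^2$. But then $N^\vee$ has a vector of square $\frac12$, a contradiction.

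We now prove $(*)$ case by case.\\

\noindent\textbf{Case 0.} When $\ker\chi$ is trivial and $m\leq n$.\\
Every character of $G$ occurs among $\chi,\dots,\chi^n$. There is no idempotent $e$ to consider.\\

\noindent\textbf{Case I.} When $\dim T_G\leq18$.\\
Since $T\subset T_G$, the space $T^\perp$ has signature $(2,k)$ with $k\geq4$. By Meyer's theorem it splits off $U_\Q$. The complement is indefinite of dimension at least 4, so it represents 2. Corollary \ref{cor:lattice} applies.\\

\noindent\textbf{Case II.} When $\ker\chi$ is trivial, $m>n$ and $\dim T_G=20$.\\
Write $\tL_\Q=T_G\oplus\Q v\oplus\Q h\oplus V$ as an orthogonal sum, with $\dim V=2$. We claim that $G$ does not act faithfully on $V\oplus\Q v$.

If $V$ is reducible, all squares act trivially, and the claim holds since $m\geq3$. If $V$ is irreducible, the image of $G$ in $GL(V)$ has order $d\in\{3,4,6\}$. Moreover $d<m$, by the definition of $T_G$. A faithful action would then force $d=3$ and $m=6$, with the involution $\iota\in G$ acting trivially on $V$ and sending $v$ to $-v$. In particular $3\leq n\leq5$.

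In that situation, Lemma \ref{lemma:lattice}$(ii)$ gives $\tL\cap(\Q v+\Q h)\simeq A_2$. A primitive vector of $A_2$ whose square lies between 4 and 8 has square 6. So $q(v)=6$, and $q(h)=2$ modulo squares. The space $V$ has determinant 3 modulo squares. Hence the invariant space $\Q h\oplus V$ of $\iota$ has determinant 6 modulo squares. This determinant should be a power of 2, so the claim is proved.

Choose an element of prime order acting trivially on $V\oplus\Q v$. Its invariant space is $T_G^\perp\subset T^\perp$, of signature $(2,2)$. Lemma \ref{lemma:lattice}$(i)$ and Corollary \ref{cor:lattice} give $(*)$.\\

\noindent\textbf{Case III.} When $\dim T_G=22$ and $m\in\{3,6\}$.\\
A very general polarized deformation of $(X,G)$ has $T=T_G$. Assertion $(*)$ is preserved by specialization in smooth projective families. We may therefore assume that $X$ has Picard number one.

Let $g\in G$ have order 3. Its invariant lattice in $\tL$ is $A_2$, by Lemma \ref{lemma:lattice}$(ii)$, and $A_2^\perp$ contains no non-zero Hodge class. By the description of the image of the period map \cite{Laza}, \cite{Loo}, $A_2^\perp$ is, up to sign and twist, the primitive cohomology of a smooth cubic fourfold $Y$. Thus $\tL$ is the Mukai lattice of its Kuznetsov component \cite{AT}, and $X$ is modular over $Y$.

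The isometry $g$ acts trivially on the discriminant group of $A_2^\perp$. By the Torelli theorem \cite{Vo86}, it comes from an automorphism $\rho$ of $Y$ of order 3. Its fixed locus has Euler characteristic $5-11=-6$. That locus is a disjoint union of linear spaces and smooth cubics of dimension at most three. Among these, only a cubic threefold has negative Euler characteristic. So $Y$ is a cyclic cubic $x_5^3=f(x_0,\dots,x_4)$; for $n=2$, compare \cite{BCS}. Such a cubic has finite-dimensional motive \cite{La2}.

The Fano variety of lines $F(Y)$ has Picard number one, and $\rho$ multiplies its symplectic form by a primitive cube root of unity. Moreover $\rho$ fixes pointwise the surface of lines in the threefold $x_5=0$. Along this surface, $\rho$ or $\rho^2$ has age $2/3$. By Lemmas \ref{lemma:RC} and \ref{lemma:zero}, $H^4(F(Y))^\rho$ is $1$-effective.

By \cite{BD} and Theorem \ref{thm:known}$(iii)$, we have $T\simeq T(F(Y))$ in $\mathcal M$. This isomorphism respects the action of $E$, which is determined by its action on the $(2,0)$-part. Hence $K=(\Sym^2T)^g$ embeds in $H^4(F(Y))^\rho$ and is $1$-effective. Proposition \ref{prop:criterion} gives $(*)$.\\

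\noindent\textbf{Case IV.} When $n=2$ and $m\in\{23,46\}$.\\
Let $H\subset G$ be the subgroup of order 23. Every character of $G$ which is non-trivial on $H$ is conjugate to $\chi$ or $\chi^2$. So $e\CH_0(X)\subset\CH_0(X)^H$. By Theorem \ref{thm:23}, proved below, the latter group is $\Q$.\\

This proves Theorem \ref{thm:main}. In the situation of Corollary \ref{cor:quotient}, we obtain $\CH_0(W)_\Q=\CH_0(X)_\Q^G=\Q$. Roitman's theorem then removes the torsion, since $W$ has no holomorphic $1$-form.

\begin{rmk}\label{rmk:open}
In Case V, the space $T_G^\perp$ is positive definite. The very general pair is therefore not modular over a K3 surface, and Theorem \ref{thm:KS} does not apply. We do not know whether its motive is finite-dimensional, or whether $K$ is $1$-effective. The members of Case V-(1) with Picard number at least five do satisfy $(*)$, by the proof of Case I.
\end{rmk}

\section{Fixed loci}\label{sect:fixed}

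We prove Theorem \ref{thm:23}. Let $X$ be of $K3^{[2]}$-type, and put $p=23$ and $\zeta=\exp(2\pi\sqrt{-1}/p)$. Let $G=\langle g\rangle$ have order $p$, with $g^*\sigma=\zeta\sigma$. Then $X$ is projective and $H^2(X,\Q)\simeq\Q\oplus\Q(\zeta)$, so its Picard number is one.

\begin{lemma}\label{lemma:smith}
The fixed locus $X^g$ consists of two points, or is a smooth rational curve.
\end{lemma}
\begin{proof}
The indecomposable $\Z_p[G]$-lattices are $\Z_p$, $\Z_p[\zeta]$ and $\Z_p[G]$. So $H^2(X,\Z_p)$ is either free or isomorphic to $\Z_p\oplus\Z_p[\zeta]$. In the second case the sum is orthogonal. The Beauville--Bogomolov form $q$, which has discriminant 2, is then unimodular on $\Z_p[\zeta]$. On that summand, the alternating form $q(x,(g-g^{-1})y)$ has determinant of $p$-adic valuation one. This is impossible, as the determinant is a square. Hence $H^2(X,\Z_p)$ is free.

The integral cohomology of $X$ is torsion-free, and the index of $\Sym^2H^2(X,\Z)$ in $H^4(X,\Z)$ is divisible only by the primes 2 and 5 \cite{BNS}. It follows that $H^2$, $H^4$ and $H^6$, with coefficients in $\Z_p$, are free $\Z_p[G]$-modules.

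For large $k$, only $H^0$ and $H^8$ therefore contribute to $H^k_G(X,\F_p)$ in the Borel spectral sequence. By the localization theorem,
$$\sum_i\dim H^i(X^g,\F_p)=\dim H^k_G(X,\F_p)\leq2.$$
The topological Lefschetz formula shows that $X^g$ has Euler characteristic 2. As $X^g$ is smooth and projective, the lemma follows.
\end{proof}

At a fixed point, $\sigma$ pairs the eigenvalue $\zeta^w$ of $dg$ with $\zeta^{1-w}$. We call the exponents $w\in\F_p$ the \emph{weights}. To find them we use the holomorphic Lefschetz formula \cite{AS} and the homomorphism
$$\Z[\zeta]\longrightarrow\F_p[x]/(x^{22}),\qquad\zeta\longmapsto\exp(x).$$
The denominators below have order at most 8 in $x$. After clearing them, we may thus compare Laurent coefficients up to order 13. All equations between weights are in $\F_{23}$.

\begin{lemma}\label{lemma:curve}
The fixed locus is not a curve.
\end{lemma}
\begin{proof}
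Suppose $X^g\simeq\P^1$. Its normal bundle is a sum of three line bundles. By the symplectic pairing, their weights $w_i$ and degrees $d_i$ have the form
$$(w_i)=(1,w,w'),\qquad(d_i)=(-2,d,-d),\qquad w+w'=1,\quad ww'\neq0.$$
The Lefschetz formula reads
$$1+\zeta^{-1}+\zeta^{-2}=\frac1{2\prod_i(1-\zeta^{w_i})}\sum_id_i\,\frac{\zeta^{w_i}+1}{\zeta^{w_i}-1}.$$
Hence $\sum d_i\coth(w_ix/2)=O(x^3)$. Since $\coth(y/2)=2/y+y/6+O(y^3)$, we obtain
$$d\left(\frac1w-\frac1{w'}\right)=2,\qquad d(w-w')=2.$$
Thus $ww'=-1$, and $(w-w')^2=5$. But 5 is not a square modulo 23.
\end{proof}

\begin{lemma}\label{lemma:weights}
The weights at the two fixed points are $(11,13,9,15)$ and $(7,17,2,22)$.
\end{lemma}
\begin{proof}
Write the weights at a fixed point as $(a,1-a,b,1-b)$, and put
$$u_a=a(1-a),\qquad u_b=b(1-b),\qquad s=u_a+u_b,\qquad r=u_au_b\neq0.$$
The sums $P_j$ of the $j$-th powers of the four weights satisfy
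\begin{align*}
P_2&=2-2s,\\
P_4&=2-4s+2s^2-4r,\\
P_6&=2-6s+9s^2-2s^3+6r(s-3).
\end{align*}
We have
$$\log\frac{\sinh(y/2)}{y/2}=\frac{y^2}{24}-\frac{y^4}{2880}+\frac{y^6}{181440}+O(y^8).$$
The local Lefschetz term, multiplied by $\zeta$, is therefore
\begin{equation}\label{eqn:local}
\frac{\zeta}{\det(1-dg)}=\frac1{rx^4}\exp\left(-\frac{P_2x^2}{24}+\frac{P_4x^4}{2880}-\frac{P_6x^6}{181440}+O(x^8)\right).
\end{equation}
The sum of \eqref{eqn:local} over the two points is $\zeta+1+\zeta^{-1}=3+x^2+O(x^4)$.

Let $(r,s)$ and $(r',s')$ belong to the two points. The coefficient of $x^{-4}$ gives $r'=-r$. The coefficient of $x^{-2}$ then gives $s'=s$. The values of $P_4$ at the two points now differ by $-8r$, and those of $P_6$ by $12r(s-3)$. The formula becomes
$$-\frac1{360}\left(1+\left(\frac{s-1}{12}+\frac{s-3}{42}\right)x^2\right)=3+x^2+O(x^4).$$
As $-1/360=3$ in $\F_{23}$, this says that $9s-13=28$, that is, $s=2$.

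Up to replacing $a$ by $1-a$, the possible values of $u_a$ are
\begin{center}
\begin{tabular}{|c|ccccccccccc|}
\hline
$a$&2&3&4&5&6&7&8&9&10&11&12\\
\hline
$u_a$&21&17&11&3&16&4&13&20&2&5&6\\
\hline
\end{tabular}
\end{center}
The only pairs with sum 2 are $\{5,20\}$ and $\{4,21\}$. Both must occur, because $r'\neq r$. They give $\{a,b\}=\{11,9\}$ and $\{a,b\}=\{7,2\}$.
\end{proof}

Multiplying by 11, we find that $g^{11}$ has weights $(6,5,7,4)$ at the first point and $(8,3,22,12)$ at the second. Its age at the first point is $22/23$. By Lemma \ref{lemma:RC}, the quotient $X/G$ is rationally connected. This proves Theorem \ref{thm:23}. \qed

\begin{thebibliography}{99}

\bibitem{AT} N. Addington and R. Thomas, \emph{Hodge theory and derived categories of cubic fourfolds}, Duke Math. J. 163 (2014).

\bibitem{AS} M. Atiyah and I. Singer, \emph{The index of elliptic operators III}, Ann. of Math. 87 (1968).

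\bibitem{BLMNPS} A. Bayer, M. Lahoz, E. Macr\`i, H. Nuer, A. Perry and P. Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES 133 (2021).

\bibitem{BD} A. Beauville and R. Donagi, \emph{La vari\'et\'e des droites d'une hypersurface cubique de dimension 4}, C. R. Acad. Sci. Paris 301 (1985).

\bibitem{BKL} S. Bloch, A. Kas and D. Lieberman, \emph{Zero cycles on surfaces with $p_g=0$}, Compositio Math. 33 (1976).

\bibitem{BS} S. Bloch and V. Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983).

\bibitem{BCMS} S. Boissi\`ere, C. Camere, G. Mongardi and A. Sarti, \emph{Isometries of ideal lattices and hyperk\"ahler manifolds}, Int. Math. Res. Not. (2016).

\bibitem{BCS} S. Boissi\`ere, C. Camere and A. Sarti, \emph{Cubic threefolds and hyperk\"ahler manifolds uniformized by the 10-dimensional complex ball}, Math. Ann. 373 (2019).

\bibitem{BNS} S. Boissi\`ere, M. Nieper-Wi\ss kirchen and A. Sarti, \emph{Smith theory and irreducible holomorphic symplectic manifolds}, J. Topol. 6 (2013).

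\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem{Bu} T.-H. B\"ulles, \emph{Motives of moduli spaces on K3 surfaces and of special cubic fourfolds}, Manuscripta Math. 161 (2020).

\bibitem{CKKM} C. Camere, G. Kapustka, M. Kapustka and G. Mongardi, \emph{Verra four-folds, twisted sheaves, and their involutions}, Int. Math. Res. Not. (2019).

\bibitem{CM} F. Charles and E. Markman, \emph{The standard conjectures for holomorphic symplectic varieties deformation equivalent to Hilbert schemes of K3 surfaces}, Compositio Math. 149 (2013).

\bibitem{CL} Z. Chen and Z. Li, \emph{Bloch's conjecture for (anti-)symplectic automorphisms of K3 surfaces}, arXiv:2610.39368.

\bibitem{CLZZ} Z. Chen, Z. Li, R. Zhang and X. Zhang, \emph{Filtrations on the derived category of twisted K3 surfaces}, preprint (2024).

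\bibitem{FFZ} S. Floccari, L. Fu and Z. Zhang, \emph{On the motive of O'Grady's ten-dimensional hyper-K\"ahler varieties}, Commun. Contemp. Math. 23 (2021).

\bibitem{Fu1} L. Fu, \emph{Classification of polarized symplectic automorphisms of Fano varieties of cubic fourfolds}, arXiv:1303.2241.

\bibitem{Fu2} L. Fu, \emph{On the action of symplectic automorphisms on the $CH_0$-groups of some hyper-K\"ahler fourfolds}, Math. Z. 280 (2015).

\bibitem{FLV} L. Fu, R. Laterveer and C. Vial, \emph{The generalized Franchetta conjecture for some hyper-K\"ahler varieties}, J. Math. Pures Appl. 130 (2019).

\bibitem{GHS} T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

\bibitem{Gu} S. Gu, \emph{Incidence correspondences and Chow motives in the symplectic $(\Z/2\Z)^4$-K3 locus}, arXiv:2611.27800.

\bibitem{Hu12} D. Huybrechts, \emph{Symplectic automorphisms of K3 surfaces of arbitrary finite order}, Math. Res. Lett. 19 (2012).

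\bibitem{Hu17} D. Huybrechts, \emph{The K3 category of a cubic fourfold}, Compositio Math. 153 (2017).

\bibitem{Hu19} D. Huybrechts, \emph{Motives of isogenous K3 surfaces}, Comment. Math. Helv. 94 (2019).

\bibitem{Ki} S.-I. Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. 331 (2005).

\bibitem{KL} J. Koll\'ar and M. Larsen, \emph{Quotients of Calabi--Yau varieties}, in Algebra, Arithmetic, and Geometry II, Progr. Math. 270 (2009).

\bibitem{La1} R. Laterveer, \emph{Bloch's conjecture for Enriques varieties}, Osaka J. Math. 55 (2018).

\bibitem{La2} R. Laterveer, \emph{A family of cubic fourfolds with finite-dimensional motive}, J. Math. Soc. Japan 70 (2018).

\bibitem{Laza} R. Laza, \emph{The moduli space of cubic fourfolds via the period map}, Ann. of Math. 172 (2010).

\bibitem{LYZ} Z. Li, X. Yu and R. Zhang, \emph{Bloch's conjecture for (anti-)autoequivalences on K3 surfaces}, preprint (2023).

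\bibitem{Loo} E. Looijenga, \emph{The period map for cubic fourfolds}, Invent. Math. 177 (2009).

\bibitem{Ma} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in Complex and Differential Geometry, Springer Proc. Math. 8 (2011).

\bibitem{Mo} G. Mongardi, \emph{Towards a classification of symplectic automorphisms on manifolds of $K3^{[n]}$ type}, Math. Z. 282 (2016).

\bibitem{OAI} OpenAI, \emph{Algebraicity of Kuga--Satake correspondences for K3 surfaces}, preprint, 3 October 2026, github.com/openai/math.

\bibitem{Ri} U. Rie\ss, \emph{On the Chow ring of birational irreducible symplectic varieties}, Manuscripta Math. 145 (2014).

\bibitem{Vo86} C. Voisin, \emph{Th\'eor\`eme de Torelli pour les cubiques de $\P^5$}, Invent. Math. 86 (1986); erratum, 172 (2008).

\bibitem{Vo12} C. Voisin, \emph{Symplectic involutions of K3 surfaces act trivially on $CH_0$}, Doc. Math. 17 (2012).

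\bibitem{Vo13} C. Voisin, \emph{The generalized Hodge and Bloch conjectures are equivalent for general complete intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\end{thebibliography}

\end{document}
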